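\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SF}{\overrightarrow{\mathrm{SF}}}
\newcommand{\usf}{\overrightarrow{\mathsf{USF}}}
\newcommand{\wsf}{\overrightarrow{\mathsf{WSF}}}

\begin{document}

\title[Rotor walk stationarity via random sinks]{A short proof of infinite-step stationarity of rotor walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a rotor walk on a transient graph whose initial rotors form a wired uniform spanning forest oriented toward infinity. Chan proved that, if the trees of this forest are one-ended, then the rotors left behind by the walker have the same law as the initial rotors. We give a short, self-contained proof. We stop the walk at a random sink, chosen so that the law of the rotors is preserved exactly, and use one-endedness only to send this sink to infinity.
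\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

A \emph{rotor configuration} on a graph $G=(V,E)$ assigns to every vertex an arrow, its \emph{rotor}, directed at one of its neighbors. In a \emph{rotor walk}, a walker repeatedly turns the rotor at its position to the next neighbor in a fixed cyclic order and then follows it. If no vertex is visited infinitely often, then every rotor comes to rest, and the initial configuration $\rho$ is transformed into a \emph{final configuration} $\sigma(\rho)$.

On a finite graph with a sink, $\sigma$ preserves the uniform measure on spanning trees oriented toward the sink. On a transient graph, the counterpart of this measure is $\wsf$, the wired uniform spanning forest oriented toward infinity. There are graphs on which $\sigma$ fails to preserve $\wsf$~\cite{Cha19}, but Chan showed that this cannot happen when the trees of the forest are one-ended. Here an infinite tree is \emph{one-ended} if any two infinite self-avoiding paths in it differ in only finitely many vertices.

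\begin{theorem}[Chan~\cite{Cha21}]\label{theorem: stationarity}
Consider a transient, locally finite, connected simple graph $G$ such that
\begin{equation}\label{equation: 1End}
\text{almost surely, all trees of $\wsf$ are one-ended.} \tag{1End}
\end{equation}
For any starting vertex and any cyclic orders, if $\rho$ has law $\wsf$, then $\sigma(\rho)$ is almost surely well defined and has law $\wsf$.
\end{theorem}

The hypothesis holds on $\Zb^d$ for $d\geq 3$, and more generally on every transient vertex-transitive graph~\cite{Pem91,BLPS01,LMS08}.

The purpose of this paper is to give a simpler proof of Theorem~\ref{theorem: stationarity}. Take a large finite set of vertices, and let $S$ consist of its complement together with everything that can be reached from the complement by following rotors. No rotor of $S$ points out of $S$. As a result, given $S$ and its rotors, the finitely many remaining rotors form a uniform spanning forest oriented toward $S$. By the finite case, the walk stopped at $S$ preserves $\wsf$ \emph{exactly}. Condition \eqref{equation: 1End} says that $S$ decreases to the empty set as the finite set grows, so the stopped configurations converge to $\sigma(\rho)$.

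The same limit gives a second result of~\cite{Cha21}, which in turn shows that $\sigma(\rho)$ is well defined. Write $u(\rho)(x)$ for the number of times the rotor walk is at $x$, and $\Gc(x)$ for the expectation of this number for simple random walk with the same starting vertex.

\begin{theorem}[Chan~\cite{Cha21}]\label{theorem: odometer}
In the setting of Theorem~\ref{theorem: stationarity}, we have $\Eb[u(\rho)(x)]=\Gc(x)$ for every $x\in V$.
\end{theorem}

\subsection{Related work}
The only earlier proof of Theorem~\ref{theorem: stationarity} that we know is the original one~\cite{Cha21}. It approximates $\wsf$ by forests with deterministic sinks. By~\cite[Theorem~6.2]{Cha19}, one must then show that the walker is unlikely to return to a finite set from far away, uniformly in the approximation. This is done by truncating the number of returns, splitting the walk into excursions, and changing the measure to a forest in which the finite set is wired to infinity. The last step is a theorem of J\'arai and Redig~\cite[Proposition~7.11]{JR08} on the finiteness of the component of that set. Our proof needs no estimate on returns, and uses none of these steps.

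The ingredients that we do use are known, and we prove them all. Stationarity on finite graphs is~\cite[Lemma~3.11]{HLM08}, and we follow the unicycle argument of that survey; see also~\cite{PDDK96}. The finite version of Theorem~\ref{theorem: odometer} is~\cite[Proposition~3.4]{Cha19}. Both facts are inputs to~\cite{Cha21} as well. Lemma~\ref{lemma: Markov} below is a form of the spatial Markov property of uniform spanning forests, familiar from Wilson's algorithm~\cite{Wil96}; compare~\cite[Section~2.2.1]{HN19} and~\cite[Section~2.2]{Hut20}.

The idea of working in a random finite region cut out by a one-ended forest also has precedent. J\'arai and Werning~\cite{JW14} and Gamlin and J\'arai~\cite{GJ14} use the descendants of a finite set to study sandpile measures on infinite graphs. Our contribution is to use the complement of a region of this kind as the sink of the rotor walk.

\subsection{Outline of the paper}
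Section~\ref{section: notation} fixes notation. Section~\ref{section: lemmas} contains three short lemmas, from which both theorems are deduced in Section~\ref{section: proof}. Section~\ref{section: remarks} discusses graphs that violate \eqref{equation: 1End} and walks with a finite sink.

\section{Notations and definitions}\label{section: notation}

From now on $G=(V,E)$ is transient, locally finite, connected and simple, and $a\in V$ is the starting vertex. The set of neighbors of $x$ is $N(x)$. A set $Z\subseteq V$ is \emph{cofinite} if $V\setminus Z$ is finite.

\subsection{Rotor walk}
For every $x\in V$, fix a cyclic permutation $\tau_x$ of $N(x)$. A \emph{rotor configuration} on a set of vertices is a map $\eta$ on that set with $\eta(x)\in N(x)$. A \emph{step} sends the state $(x,\eta)$ to $(x',\eta')$, where
\[
x' \ := \ \tau_x(\eta(x)), \qquad \eta'(x) \ := \ x', \qquad \eta'(y) \ := \ \eta(y) \quad \text{for } y\neq x.
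\]
The \emph{rotor walk} $(X_t,\rho_t)_{t\geq 0}$ is the sequence of states obtained by taking steps from $(a,\rho)$. The walk with \emph{sink} $Z\subseteq V$ is this walk stopped at the first $t\geq 0$ with $X_t\in Z$. It neither reads nor changes the rotors in $Z$.

Let $u(a,Z;\rho)(x)$ count the visits to $x$ strictly before $Z$ is hit, and let $\Gc(a,Z)(x)$ be the expected value of the same count for simple random walk from $a$. When $u(a,Z;\rho)$ is finite at every vertex, each rotor turns finitely often, and $\sigma(a,Z;\rho)$ denotes the resulting configuration. For $Z=\varnothing$ these are the objects $u(\rho)$, $\Gc$ and $\sigma(\rho)$ of the introduction. Transience of $G$ means that $\Gc$ is finite.

\subsection{Oriented wired spanning forest}
Let $\SF(Z)$ be the set of rotor configurations on $V\setminus Z$ without oriented cycles (cycles of length two included). For cofinite $Z$, these are the spanning forests oriented toward $Z$, and $\usf(Z)$ is the uniform measure on them.

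Fix cofinite sets $Z_0\supseteq Z_1\supseteq\cdots$ with empty intersection. The measure $\wsf$ on rotor configurations is defined by
\begin{equation}\label{equation: limit}
\wsf[A] \ = \ \lim_{n\to\infty}\usf(Z_n)[A]
\end{equation}
for all events $A$ that depend on finitely many rotors. On a transient graph this limit exists and is the same for all such sequences $(Z_n)$; see~\cite[Theorem~5.1]{BLPS01} and its proof. We use nothing about $\wsf$ beyond its definition. By \eqref{equation: limit}, a sample of $\wsf$ almost surely has no oriented cycle.

\begin{definition}[Random sinks]
For a rotor configuration $\rho$ on $V$ and $R\geq 0$, put
\[
S_R \ := \ \{\,\rho^k(z) \mid z\in Z_R,\ k\geq 0\,\},
\]
where $\rho^k$ is the $k$-th iterate of the map $\rho$.
\end{definition}

The sets $S_R$ decrease with $R$, and they are cofinite because $S_R\supseteq Z_R$. They are always computed from the \emph{initial} configuration of the walk.

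\section{Proof of the technical lemmas}\label{section: lemmas}

\subsection{The first technical lemma}
We begin with the finite versions of the two theorems, from~\cite{HLM08} and~\cite{Cha19} respectively.

\begin{lemma}\label{lemma: finite}
Let $Z$ be cofinite, and let $\rho$ have law $\usf(Z)$. Then:
\begin{enumerate}
\item the walk reaches $Z$, and $\sigma(a,Z;\rho)$ has law $\usf(Z)$;
\item $\Eb[u(a,Z;\rho)(x)]=\Gc(a,Z)(x)$ for every $x\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $a\notin Z$.

(i) Regard rotors as oriented edges, and merge $Z$ into one vertex $z$, keeping parallel edges. Give $z$ a single outgoing edge, leading to $a$. On this finite directed graph, call a state $(x,\eta)$ a \emph{unicycle} if every oriented cycle of $\eta$ passes through $x$. There is then exactly one such cycle, since each vertex has one rotor.

Suppose that a step sends a unicycle $(x,\eta)$ to $(x',\eta')$. A cycle of $\eta'$ avoiding $x$ would be a cycle of $\eta$, so every cycle of $\eta'$ uses the rotor from $x$ to $x'$. Hence $(x',\eta')$ is a unicycle. It also determines $(x,\eta)$: the vertex $x$ precedes $x'$ on the cycle, and $\eta$ is obtained by turning back the rotor at $x$. Thus taking a step permutes the finite set of unicycles.

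The unicycles with the walker at $z$ are exactly the states $(z,\xi)$ with $\xi\in\SF(Z)$. For a permutation of a finite set, the first-return map to a subset is well defined and permutes that subset. Here the first-return map is $\xi\mapsto\sigma(a,Z;\xi)$, which proves~(i).

(ii) For $x\notin Z$ and $y\in N(x)$, let $m(x,y)$ be the number of steps from $x$ to $y$. The rotor at $x$ turns to $y$ exactly $m(x,y)$ times, and turns away from $y$ exactly $m(x,\tau_x(y))$ times. Therefore
\[
m(x,y)-m(x,\tau_x(y)) \ = \ \one\{\sigma(a,Z;\rho)(x)=y\}-\one\{\rho(x)=y\}.
\]
The right side has mean zero by (i). As $\tau_x$ is cyclic, we get $\Eb[m(x,y)]=g(x)/\deg(x)$, where $g(x):=\Eb[u(a,Z;\rho)(x)]$. Counting arrivals at each vertex now gives $g=\delta_a+gP$ on $V\setminus Z$, where $P$ is the transition matrix of simple random walk restricted to this finite set. Since $P^k\to0$, it follows that $g=\sum_{k\geq 0}\delta_aP^k=\Gc(a,Z)$.
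\end{proof}

\subsection{The second technical lemma}
The next lemma allows us to apply Lemma~\ref{lemma: finite} with the random sink $S_R$.

\begin{lemma}\label{lemma: Markov}
Let $\rho$ have law $\wsf$, and let $R\geq0$. Given $S_R$ and the rotors in $S_R$, the rotors outside $S_R$ have law $\usf(S_R)$.
\end{lemma}

\begin{proof}
Fix one of the finitely many sets $S\supseteq Z_R$. The event $\{S_R=S\}$ says that $\rho(S)\subseteq S$ and that every vertex of $S$ is reached from $Z_R$ by following rotors of $S$. It is thus determined by $\rho|_S$. So it is enough to show that, on the event $\{\rho(S)\subseteq S\}$, the conditional law of $\rho|_{V\setminus S}$ given $\rho|_S$ is $\usf(S)$.

Let $B\subseteq S$ be any finite set containing all vertices of $S$ that have a neighbor outside $S$. Let $\omega$ be a rotor configuration on $B$ with $\omega(B)\subseteq S$, and take $n$ so large that $Z_n\subseteq S\setminus B$. In a configuration on $V\setminus Z_n$ that extends $\omega$, no rotor of $S$ points out of $S$, so each oriented cycle lies entirely in $S$ or entirely in $V\setminus S$. Such a configuration therefore belongs to $\SF(Z_n)$ if and only if its restriction to $S\setminus Z_n$ has no cycle and its restriction to $V\setminus S$ belongs to $\SF(S)$. These two conditions involve disjoint sets of rotors. Hence, for every rotor configuration $\xi$ on $V\setminus S$, the identity
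\[
\Pb\big[\rho|_B=\omega,\ \rho|_{V\setminus S}=\xi\big] \ = \ \Pb\big[\rho|_B=\omega\big]\cdot\usf(S)[\xi]
\]
holds under $\usf(Z_n)$, and by \eqref{equation: limit} it holds under $\wsf$. This proves the claim, because the cylinder events $\{\rho|_B=\omega\}$ generate the $\sigma$-field of $\rho|_S$ on $\{\rho(S)\subseteq S\}$ and are closed under nonempty intersections.
\end{proof}

\subsection{The third technical lemma}
This is the only place where one-endedness enters.

\begin{lemma}\label{lemma: recede}
If \eqref{equation: 1End} holds and $\rho$ has law $\wsf$, then $\bigcap_{R\geq0}S_R=\varnothing$ almost surely.
\end{lemma}

\begin{proof}
Call $\{y\mid \rho^k(y)=x \text{ for some } k\geq0\}$ the \emph{past} of $x$. If $x$ lies in every $S_R$, then its past meets every $Z_R$ and so is infinite. By K\"onig's lemma, the past then contains an infinite path. As $\rho$ has no cycles, $\rho(x),\rho^2(x),\ldots$ is an infinite path in the same tree that avoids the past of $x$. This tree is not one-ended.
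\end{proof}

\section{Proof of Theorem~\ref{theorem: stationarity}}\label{section: proof}

We obtain Theorem~\ref{theorem: odometer} along the way.

\begin{proof}[Proof of Theorems~\ref{theorem: stationarity} and~\ref{theorem: odometer}]
Let $\rho$ have law $\wsf$, and let $T_R$ be the first time at which the rotor walk is in $S_R$. Condition on $S_R$ and its rotors. By Lemma~\ref{lemma: Markov}, the other rotors have law $\usf(S_R)$. By Lemma~\ref{lemma: finite}(i), $T_R$ is finite and these rotors again have law $\usf(S_R)$ at time $T_R$, while the rotors in $S_R$ have not moved. Removing the conditioning, we find that
\begin{equation}\label{equation: exact}
\rho_{T_R} \text{ has law } \wsf \qquad \text{for every } R\geq0.
\end{equation}
In the same way, Lemma~\ref{lemma: finite}(ii) gives
\begin{equation}\label{equation: visits}
\Eb[u(a,S_R;\rho)(x)] \ = \ \Eb[\Gc(a,S_R)(x)] \qquad \text{for every } x\in V.
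\end{equation}

Now let $R\to\infty$. By Lemma~\ref{lemma: recede}, almost surely every finite path avoids $S_R$ for all large $R$. Hence $T_R\uparrow\infty$, $u(a,S_R;\rho)\uparrow u(\rho)$, and $\Gc(a,S_R)\uparrow\Gc$. Monotone convergence in \eqref{equation: visits} yields $\Eb[u(\rho)(x)]=\Gc(x)<\infty$, which is Theorem~\ref{theorem: odometer}.

In particular, almost surely each vertex is visited finitely often. So $\sigma(\rho)$ is well defined, and $\rho_{T_R}\to\sigma(\rho)$ pointwise. Almost sure convergence implies convergence in law, and \eqref{equation: exact} shows that $\sigma(\rho)$ has law $\wsf$.
\end{proof}

\section{Concluding remarks}\label{section: remarks}

We record two extensions. Neither is needed for the results above.

\subsection{}
Without \eqref{equation: 1End}, the sets $S_R$ decrease to the set $S_\infty$ of vertices with infinite past, and $T_R$ increases to the hitting time of $S_\infty$. The argument of Section~\ref{section: proof} then shows that, on \emph{every} transient graph, $\sigma(a,S_\infty;\rho)$ has law $\wsf$. It says nothing about the walk after it hits $S_\infty$, so it does not settle the question in~\cite{Cha21} of whether \eqref{equation: 1End} is necessary in Theorem~\ref{theorem: stationarity}.

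\subsection{}
Chan~\cite{Cha21} also states a variant with a finite sink $Z$: under \eqref{equation: 1End}, the map $\sigma(a,Z;\cdot)$ preserves $\wsf(Z):=\lim_n\usf(Z\cup Z_n)$. Our method covers it too. Define $S_R$ as before, with oriented paths ending when they reach $Z$. The proofs of Lemma~\ref{lemma: Markov} and Theorem~\ref{theorem: stationarity} apply with $Z\cup Z_n$ and $Z\cup S_R$ in place of $Z_n$ and $S_R$, and with $T_R$ increasing to the hitting time of $Z$. We only have to check that $\bigcap_R S_R=\varnothing$ almost surely under $\wsf(Z)$.

For $S$ disjoint from $Z$, put $D(S):=\det\big[\Gc(x,S)(y)/\deg(y)\big]_{x,y\in Z}$. For cofinite $S$, the matrix-tree theorem says that $|\SF(S)|$ is the determinant of the Laplacian matrix of $G$ restricted to $V\setminus S$. The inverse of this matrix has entries $\Gc(x,S)(y)/\deg(y)$, so Jacobi's identity for complementary minors gives
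\[
D(S) \ = \ \frac{|\SF(Z\cup S)|}{|\SF(S)|} \ \geq \ \prod_{z\in Z}\frac1{\deg(z)},
\]
where the inequality comes from forgetting the rotors in $Z$. Thus $D(S)\to D(\varnothing)\in(0,\infty)$ as $S\downarrow\varnothing$.

Let $S\supseteq Z_R$ be disjoint from $Z$, and let $n$ be large. As in Lemma~\ref{lemma: Markov}, the numbers of forests with $S_R=S$ in $\SF(Z_n)$ and in $\SF(Z\cup Z_n)$ are $M|\SF(S)|$ and $M|\SF(Z\cup S)|$, where $M$ counts the acyclic configurations on $S\setminus Z_n$ that give $S_R=S$. Hence
\[
\usf(Z\cup Z_n)[S_R=S] \ = \ \usf(Z_n)[S_R=S]\,\frac{D(S)}{D(Z_n)}.
\]
The set $S_R$ depends only on the rotors in or adjacent to $V\setminus Z_R$, so we may let $n\to\infty$. Summing over the sets $S$ that avoid a given finite set $K\supseteq Z$, we get
\[
\wsf(Z)[S_R\cap K=\varnothing] \ = \ \Eb_{\rho\sim\wsf}\left[\one\{S_R\cap K=\varnothing\}\,\frac{D(S_R)}{D(\varnothing)}\right].
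\]
By Lemma~\ref{lemma: recede} and Fatou's lemma, this probability tends to $1$ as $R\to\infty$, as required.

\end{document}
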